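\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[A short proof of subset selection with fixed blocks]
{A Short Proof of the Subset Selection Theorem for Matrices with Fixed Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xie and Xu proved that a fixed matrix $A$ can be extended by $k$ columns of a matrix
$B$ so that the pseudoinverse of the result is within an explicit factor of that of
$[A\ B]$, in both the spectral and the Frobenius norm. Their argument uses interlacing
families of polynomials. We give a short, self-contained proof with the same constant
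and the same range of $k$. The idea is to work with the columns that are not selected.
Selecting a column then means deleting a row and a column of a symmetric matrix, and
one Cauchy--Schwarz inequality controls each deletion. No polynomials are needed. The
proof also gives a greedy algorithm that meets the bound without approximating the
roots of any characteristic polynomial.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Subset selection for matrices}
Write $[m]:=\{1,\ldots,m\}$. For $B\in\R^{n\times m}$ and $\cS\subseteq[m]$, let
$B_{\cS}$ consist of the columns of $B$ with indices in $\cS$. The symbols
$X^\dagger$, $\|X\|_2$ and $\|X\|_F$ stand for the Moore--Penrose pseudoinverse, the
spectral norm and the Frobenius norm of $X$. We are concerned with the following
question.

\begin{problem}\label{prob}
Let $A\in\R^{n\times\ell}$ and $B\in\R^{n\times m}$ satisfy $\rank[A\ B]=n$, and let
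$\xi\in\{2,F\}$. How small can $\|[A\ B_{\cS}]^\dagger\|_\xi$ be made by a set
$\cS\subseteq[m]$ of prescribed size $k$ with $\rank[A\ B_{\cS}]=n$?
\end{problem}

The case $A=0$ is the usual subset selection problem; see \cite{AB} for its
applications. The fixed block $A$ represents columns that must be kept.

\subsection{Our contribution}
Put
\[
\Gamma=\Gamma(m,n,k,r):=
\frac{m^2}{\big(\sqrt{(k+1)(m-n+r)}-\sqrt{(n-r)(m-k-1)}\big)^2}.
\]
We give an elementary proof of the main theorem of Xie and Xu.

\begin{theorem}[{\cite[Theorem 1.3]{XX}}]\label{main}
Let $A\in\R^{n\times\ell}$ have rank $r$, and let $B\in\R^{n\times m}$ satisfy
$\rank[A\ B]=n$. For every integer $k$ with $n-r\le k\le m-1$, some set
$\cS\subseteq[m]$ of size $k$ satisfies $\rank[A\ B_{\cS}]=n$ and
\begin{equation}\label{bound}
\big\|[A\ B_{\cS}]^\dagger\big\|_\xi^2\le
\Gamma(m,n,k,r)\bigg(1+\frac{\|A^\dagger B\|_F^2}{m-n+r}\bigg)
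\big\|[A\ B]^\dagger\big\|_\xi^2
\qquad\text{for both }\xi=2\text{ and }\xi=F.
\end{equation}
\end{theorem}

Beyond basic linear algebra, the proof uses only the inequalities of Cauchy--Schwarz
and Jensen.

\subsection{Related work}

\subsubsection{The original proof}
Xie and Xu \cite{XX} first pass to a matrix with orthonormal rows, using a separate
inequality for pseudoinverses of products to keep track of $A$. Following Marcus,
Spielman and Srivastava \cite{MSS}, they compute an expected characteristic polynomial
and construct an interlacing family. They then bound the smallest root by a barrier
argument. We know of no other proof of Theorem \ref{main}. From their argument we keep
the use of Jensen's inequality and the resulting one-variable optimization
\cite[Lemma 3.5]{XX}, which we carry out by a substitution. The initial reduction, the
pseudoinverse inequality, the expected polynomials and the theory of real-rootedness
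are not needed.

\subsubsection{Restricted invertibility and principal submatrices}
The trace of the inverse of a shifted matrix was used as a potential by Batson,
Spielman and Srivastava \cite{BSS}, and applied to restricted invertibility in
\cite{SS}. The work closest to ours is that of Ravichandran \cite[Section 3]{Rav}, who
follows this potential while rows and columns of a Hermitian matrix are deleted. Our
Lemma \ref{delete} follows by iterating his one-step estimate, and we do not claim its
statement as new. He compares the potentials of the submatrices with that of the
derivative of the characteristic polynomial, and estimates the latter by concavity. We
average over the deleted index as he does, and then finish with one line of
Cauchy--Schwarz. That line is a reduced form of the Cauchy--Schwarz steps in
\cite{BSS} and \cite[Lemma 2.11]{XX}.

\subsubsection{Other bounds and algorithms}
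For the Frobenius norm, greedy removal of columns is analyzed in \cite{HM,AB}, and with
a fixed block in \cite{You}. For $A=0$, Xu \cite{Xu} uses interlacing families to
improve on $\Gamma$ when $k$ is close to $n$. Also for $A=0$, Kozyrev and Osinsky
\cite{KO} give a barrier argument without interlacing families, with a factor of at
most $m/(\sqrt k-\sqrt{n-1})^2$. Their bound is better than $\Gamma$ for some
parameters and worse for others, so it does not contain Theorem \ref{main} even when
$A=0$.

\subsection{Our techniques}
Let $W=AA^\top+BB^\top$ and $H=I-B^\top W^{-1}B$. The matrix $H$ is a diagonal block of
the orthogonal projection onto $\ker[A\ B]$, so passing to $H$ is a version of the
Naimark complement from frame theory. The columns of $A$ and $B_{\cS}$ retain a fraction
$c$ of $W$ exactly when the principal submatrix of $H$ on the \emph{unselected} indices
has all its eigenvalues at least $c$. This removes the fixed block from the selection
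process. It enters only through a bound on $\Tr(H+tI)^{-1}$, which we read off from the
identity
\[
H-H^2=(A^\dagger BH)^\top(A^\dagger BH).
\]

\subsection{Organization}
Section \ref{sec:pre} fixes notation and recalls one formula. Section \ref{sec:proof}
proves Theorem \ref{main}. Section \ref{sec:alg}, on which the proof does not depend,
describes the algorithm.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
For symmetric matrices, $P\succeq Q$ and $P\succ Q$ mean that $P-Q$ is positive
semidefinite and positive definite, respectively. The principal submatrix of $P$ on an
index set $\cT$ is $P[\cT]$. From now on $A,B,r,k$ are as in Theorem \ref{main}, and
\begin{gather*}
W:=AA^\top+BB^\top,\qquad W_{\cS}:=AA^\top+B_{\cS}B_{\cS}^\top,\qquad
H:=I_m-B^\top W^{-1}B,\\
d:=n-r,\qquad \Lambda:=\bigg(1+\frac{\|A^\dagger B\|_F^2}{m-d}\bigg)^{-1}.
\end{gather*}
The hypotheses say that $W\succ0$ and $0\le d\le k<m$.

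\subsection{Deleting a row and a column}
The following is a standard consequence of block inversion.

\begin{lemma}\label{inverse}
Let $Q\succ0$ have order at least $2$, let $R=Q^{-1}$, and let $Q'$ be $Q$ with row and
column $i$ deleted. Then
\[
\Tr (Q')^{-1}=\Tr R-\frac{(R^2)_{ii}}{R_{ii}}.
\]
\end{lemma}

\begin{proof}
Let $e_i$ be the $i$th coordinate vector. Row and column $i$ of
$R':=R-Re_ie_i^\top R/R_{ii}$ vanish, and $QR'=I-e_ie_i^\top R/R_{ii}$ agrees with $I$
outside row $i$. Hence the remaining block of $R'$ is $(Q')^{-1}$. Now take the trace.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Both norm bounds come from one matrix inequality, which is proved in Section
\ref{sec:end}.

\begin{theorem}\label{order}
There is a set $\cS\subseteq[m]$ of size $k$ with $W_{\cS}\succeq(\Lambda/\Gamma)W$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For this set we have $W_{\cS}\succ0$, so $[A\ B_{\cS}]$ has rank $n$, and
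$W_{\cS}^{-1}\preceq(\Gamma/\Lambda)W^{-1}$. If $X$ has full row rank, then
$\|X^\dagger\|_2^2$ and $\|X^\dagger\|_F^2$ are the largest eigenvalue and the trace of
$(XX^\top)^{-1}$. This gives \eqref{bound}.
\end{proof}

\subsection{A well-conditioned principal submatrix}

\begin{lemma}\label{delete}
Let $P\in\R^{m\times m}$ be positive definite with $\Tr P^{-1}\le1$, and let
$0\le k<m$. Then $P[\cT]\succeq(k+1)I$ for some $\cT\subseteq[m]$ of size $m-k$.
\end{lemma}

\begin{proof}
We use induction on $k$. The eigenvalues $\lambda_j$ of $P$ satisfy
$\sum_j1/\lambda_j\le1$. Each is therefore at least $1$, which settles $k=0$. If
$k\ge1$, then $m\ge2$, so every $\lambda_j>1$ and $R:=(P-I)^{-1}\succ0$. By
Cauchy--Schwarz,
\[
(\Tr R)^2=\bigg(\sum_j\frac1{\lambda_j-1}\bigg)^2
\le\sum_j\frac1{\lambda_j}\cdot\sum_j\frac{\lambda_j}{(\lambda_j-1)^2}
\le\Tr R+\Tr (R^2).
\]
Choose $i$ to maximize $(R^2)_{ii}/R_{ii}$. This ratio is at least
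$\Tr(R^2)/\Tr R\ge\Tr R-1$. By Lemma \ref{inverse}, deleting row and column $i$ from
$P-I$ leaves a positive definite matrix $P'$ with $\Tr(P')^{-1}\le1$. By induction, $P'$
has a principal submatrix of order $(m-1)-(k-1)=m-k$ that is $\succeq kI$. Adding $I$
gives the required submatrix of $P$.
\end{proof}

\subsection{Proof of Theorem \ref{order}}\label{sec:end}
We shall apply Lemma \ref{delete} to a multiple of $H+tI$, so we need the trace of its
inverse.

\begin{lemma}\label{trace}
We have $H\succeq0$ and $\dim\ker H\le d$. For every $t>0$,
\[
\varphi(t):=\Tr(H+tI)^{-1}\le\frac dt+\frac{m-d}{\Lambda+t}.
\]
\end{lemma}

\begin{proof}
Put $C:=A^\dagger B$. We have $BH=(W-BB^\top)W^{-1}B=AA^\top W^{-1}B$. Since
$A^\dagger AA^\top=A^\top$, it follows that
\[
CH=A^\top W^{-1}B\qquad\text{and}\qquad H-H^2=B^\top W^{-1}BH=(CH)^\top(CH).
\]
If $Hv=hv$ with $\|v\|_2=1$, the second identity gives $h-h^2=h^2\|Cv\|_2^2$. Thus
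$h=0$ or $1/h=1+\|Cv\|_2^2$, and so $H\succeq0$. If $Hv=0$, then $z:=W^{-1}Bv$ satisfies
$v=B^\top z$ and $A^\top z=CHv=0$. Hence $\dim\ker H\le\dim\ker A^\top=d$.

We may therefore take orthonormal eigenvectors $v_1,\ldots,v_{m-d}$ with positive
eigenvalues $h_1,\ldots,h_{m-d}$. They satisfy
\[
\sum_{j=1}^{m-d}\frac1{h_j}=\sum_{j=1}^{m-d}\big(1+\|Cv_j\|_2^2\big)
\le m-d+\|C\|_F^2=\frac{m-d}{\Lambda}.
\]
The function $x\mapsto x/(1+tx)$ is increasing and concave for $x>0$. Jensen's
inequality at the points $1/h_j$ gives $\sum_{j}1/(h_j+t)\le(m-d)/(\Lambda+t)$. Each of
the other $d$ eigenvalues contributes at most $1/t$ to $\varphi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Choose $\cT\subseteq[m]$ of size $m-k$ to maximize $c:=\lambda_{\min}(H[\cT])$, and let
$\cS:=[m]\setminus\cT$. Since $H[\cT]=I-B_{\cT}^\top W^{-1}B_{\cT}$, we have
$\|W^{-1/2}B_{\cT}\|_2^2=1-c$. Hence $B_{\cT}B_{\cT}^\top\preceq(1-c)W$, that is,
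\begin{equation}\label{complement}
W_{\cS}\succeq\lambda_{\min}(H[\cT])\,W.
\end{equation}
It remains to show that $c\ge\Lambda/\Gamma$. Lemma \ref{delete}, applied to
$P=\varphi(t)(H+tI)$, gives $c\ge(k+1)/\varphi(t)-t$ for every $t>0$.

Put $p:=d/m$ and $q:=(k+1)/m$, so that $0\le p<q\le1$. Write $t=\Lambda(u-p)$ with
$u>p$. Lemma \ref{trace} becomes
\[
\varphi(t)\le\frac m\Lambda\bigg(\frac p{u-p}+\frac{1-p}{u+1-p}\bigg)
=\frac m\Lambda\cdot\frac{u}{(u-p)(u+1-p)},
\]
and therefore
\begin{equation}\label{scalar}
\frac{k+1}{\varphi(t)}-t\ge
\Lambda\bigg(q(1-p)+p(1-q)-(1-q)u-\frac{pq(1-p)}u\bigg).
\end{equation}
If $p>0$ and $q<1$, take $u=\sqrt{pq(1-p)/(1-q)}$, which exceeds $p$ because $q>p$. The
right side of \eqref{scalar} is then
\[
\Lambda\Big(\sqrt{q(1-p)}-\sqrt{p(1-q)}\Big)^2=\Lambda/\Gamma.
\]
It tends to the same value as $u\downarrow0$ if $p=0$, and as $u\to\infty$ if $q=1$.
Since $c$ does not depend on $u$, we obtain $c\ge\Lambda/\Gamma$ in all cases.
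\end{proof}

\section{A deterministic greedy selection algorithm}\label{sec:alg}

The proof of Lemma \ref{delete} specifies which index to delete at each step. We now
express that choice with matrices of order $n$. The resulting rule is the usual greedy
rule for a lower barrier, also used in \cite{KO}. Here the barrier moves by a constant
step that is known in advance. Let $b_1,\ldots,b_m$ be the columns of $B$, and keep
$p=d/m$ and $q=(k+1)/m$.

\medskip
\noindent\textbf{Algorithm 1.} \emph{Input:} $A,B,k$ as in Theorem \ref{main}.
\begin{enumerate}
\item If $k=m-1$, return $\cS=[m]\setminus\{i\}$, where $i$ minimizes
$b_i^\top W^{-1}b_i$.
\item Otherwise set $\cS:=\emptyset$ and
\[
t:=\Lambda\Bigg(\sqrt{\frac{pq(1-p)}{1-q}}-p\Bigg),\qquad
\delta:=\frac{t+\Lambda/\Gamma}{k+1}.
\]
\item For $j=1,\ldots,k$, compute $N:=\big(W_{\cS}+(t-j\delta)W\big)^{-1}$ and add to
$\cS$ an index $i\notin\cS$ that maximizes
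\[
\frac{b_i^\top NWNb_i}{1+b_i^\top Nb_i}.
\]
\item Return $\cS$.
\end{enumerate}

\begin{theorem}
Algorithm 1 returns a set of size $k$ that satisfies the conclusions of Theorems
\ref{order} and \ref{main}. In exact arithmetic it uses
$O\big((\ell+m)n^2+k(m+n)n^2\big)$ operations and a constant number of square roots.
\end{theorem}

\begin{proof}
If $k=m-1$, Step 1 finds the largest diagonal entry of $H$, which is the choice made in
the proof of Theorem \ref{order}. Let $k<m-1$. By \eqref{scalar}, the matrix
$P:=(H+tI)/\delta$ satisfies the hypotheses of Lemma \ref{delete}. This includes the
case $d=0$, where $t=0$: then $H\succ0$ by Lemma \ref{trace}, and we may let
$u\downarrow0$ in \eqref{scalar}.

Consider the $j$th deletion in the proof of Lemma \ref{delete}. Let $\cS$ be the set of
indices already deleted, $\cT:=[m]\setminus\cS$ and $a:=1+t-j\delta$. The matrix used at
this step is
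\[
R=(P[\cT]-jI)^{-1}=\delta\big(aI-B_{\cT}^\top W^{-1}B_{\cT}\big)^{-1}\succ0.
\]
Thus $a>\|W^{-1/2}B_{\cT}\|_2^2$, and $aW-B_{\cT}B_{\cT}^\top=W_{\cS}+(t-j\delta)W$ is
positive definite. Its inverse is $N$. By the Woodbury identity, $R=(\delta/a)E$ with
$E:=I+B_{\cT}^\top NB_{\cT}$. Substituting $B_{\cT}B_{\cT}^\top=aW-N^{-1}$ gives
$E^2=E+aB_{\cT}^\top NWNB_{\cT}$, so
\[
\frac{(R^2)_{ii}}{R_{ii}}
=\frac\delta a+\delta\,\frac{b_i^\top NWNb_i}{1+b_i^\top Nb_i}\qquad(i\in\cT).
\]
Step 3 therefore makes the choices prescribed in Lemma \ref{delete}. At the end,
$\lambda_{\min}(H[\cT])\ge(k+1)\delta-t=\Lambda/\Gamma$. Inequality \eqref{complement}
holds for every nonempty $\cT$ and its complement $\cS$, so the bounds follow.

Forming $AA^\top$ and $BB^\top$ takes $O((\ell+m)n^2)$ operations. Computing $r$ and
$\|A^\dagger B\|_F^2=\Tr\big((AA^\top)^\dagger BB^\top\big)$ takes $O(n^3)$ more, and
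$n\le\ell+m$. Step 1 and each pass through Step 3 take $O(n^3+mn^2)$ operations.
\end{proof}

\end{document}
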